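# Efficient Classical Computation of Quantum Mean Values for Shallow QAOA Circuits on Dense Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

Graph decomposition evaluates the mean values of the Quantum Approximate Optimization Algorithm (QAOA) efficiently on sparse graphs, but takes exponential time on complete graphs. We show that, for estimation to additive error, bounded degree can be replaced by bounded spectral norm. At any fixed depth and bounded phase angles, we estimate the energy density and the local correlators of every zero-field Ising instance of bounded spectral norm to error $\varepsilon$. The time is the input size multiplied by $O(\varepsilon^{-2-\eta})$, for any fixed $\eta>0$. No locality, weak coupling or randomness of the couplings is assumed. The result covers individual Sherrington–Kirkpatrick instances and extends to several classes of fields. The algorithm samples a diluted circuit that creates no entanglement, and then extrapolates to the original circuit.

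## I. Introduction

A QAOA computation [1] tunes its angles by evaluating mean values, and then samples a solution. If the mean values can be computed classically, the quantum processor is needed only for the final sampling. Bravyi, Gosset and Movassagh [2] studied the mean value problem for shallow circuits of few-qubit gates. Zhuang et al. [3] treated QAOA by simulating the light cone of each term of the cost. Their running time is linear in the number $n$ of qubits at bounded degree. It is exponential for the Sherrington–Kirkpatrick (S-K) model, where each light cone is the whole graph.

Later work has handled dense graphs only in part. Depth $p=1$ has a closed formula [4]. Efficient algorithms exist at $p=2$ for graphs that split into two parts of small treewidth [5], and at fixed $p$ for graphs of small local treewidth [6]. Exact evaluation on general graphs is NP-hard [6], and indeed #P-hard [7], for every $p\ge2$. Hadfield [7] asks how much of this hardness remains at constant or inverse-polynomial error.

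For the S-K model, the infinite-size energy [8] and its finite-size corrections [9] can be computed. Lutz, Trivedi and Cirac [10], building on Ref. [11], estimate *disorder-averaged* S-K dynamics at constant times to *constant* error. Huang, Wang and Wu [12] treat individual dense Hamiltonians, provided the accumulated *absolute* coupling at each site is below a small constant. For S-K that quantity grows as $\sqrt n$.

Here we give an algorithm that works on each individual instance of bounded spectral norm. It reaches inverse-polynomial error in polynomial time, at every fixed depth, and the bound on the norm may be any constant. To our knowledge no earlier algorithm does this, even for constant error. Its cost is close to that of drawing shots from the quantum circuit itself.

## II. The Quantum Approximate Optimization Algorithm

Let $W=(w_{ij})$ be a real symmetric matrix with zero diagonal and $m$ nonzero entries, and let $h\in\mathbb R^n$. The cost of $z\in\{\pm1\}^n$ is

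$$C(z)=\tfrac12z^TWz+h\cdot z .$$

With $\hat C$ the corresponding diagonal operator and $\hat B=\sum_j\hat X_j$, the QAOA state is

$$|\vec\gamma,\vec\beta\rangle=e^{-i\beta_p\hat B}e^{-i\gamma_p\hat C}\cdots e^{-i\beta_1\hat B}e^{-i\gamma_1\hat C}|+\rangle^{\otimes n}.$$

We want the energy $E_p=\langle\hat C\rangle$ and the correlators $\langle\hat Z_S\rangle$, where $\hat Z_S=\prod_{j\in S}\hat Z_j$.

Write $\|W\|_r$ for the operator norm on complex $\ell_r$. Thus $\|W\|_2$ is the spectral norm, and $\|W\|_\infty$ is the largest absolute row sum. We assume that, for some $r\in[2,\infty]$ and $J>0$,

$$\|W\|_r\le J,\qquad \|h\|_r\le J,\qquad J|\gamma_t|\le\Gamma\quad(1\le t\le p).\tag{1}$$

The mixer angles are arbitrary. Arithmetic operations, trigonometric functions and biased coin flips have unit cost. A *run* is the classical procedure defined in Sec. III, which takes time $O(p(n+m))$.

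**Theorem 1.** Fix $p$, $\Gamma$ and $\eta>0$. There is a constant $\kappa=\kappa(p,\Gamma,\eta)$ such that, for every instance obeying (1), a classical algorithm achieves each of the following with probability at least $2/3$.

(a) It estimates $\langle\hat Z_S\rangle$ to error $\varepsilon\in(0,1]$ using at most $\kappa^{1+|S|}\varepsilon^{-2-\eta}$ runs.

(b) It estimates $E_p$ to error $J\delta$, for $0<\delta\le n$, using at most $\kappa\,(1+n/\delta^2)(n/\delta)^\eta$ runs.

Taking medians of repetitions increases the success probability as usual. Fields of unrestricted size are also allowed, apart from a small set of sign patterns.

**Theorem 2.** Fix $p,\Gamma,k,a$ and $\eta>0$. Let $\|W\|_2\le J$ and $J|\gamma_t|\le\Gamma$, and let $h\in\mathbb R^n$ be arbitrary. For all but a fraction $n^{-a}$ of the sign vectors $s\in\{\pm1\}^n$, the following holds for the instance with fields $s_jh_j$. Every $\langle\hat Z_S\rangle$ with $|S|\le k$ can be estimated to error $\varepsilon\in(0,1]$, with probability at least $2/3$, using $O(\varepsilon^{-2}(n/\varepsilon)^\eta)$ runs.

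Rescaling $W$, $h$ and $\vec\gamma$, we set $J=1$ from now on.

## III. Dilution based classical algorithm

The algorithm combines two known ideas. Sufficient noise turns an interaction into local measurement and classical feedback [13, 14]. Noisy mean values can be extrapolated to zero noise [15], as has also been done in tensor network simulations [16]. Our task is to show that extrapolation from the unentangled regime all the way to the noiseless circuit is efficient.

Label a matrix element $|z\rangle\langle z'|$ by the Keldysh variables $c=(z+z')/2$ and $q=(z-z')/2$. A cost layer multiplies this element by

$$e^{-i\gamma[C(z)-C(z')]}=e^{-2i\gamma\,q\cdot(Wc+h)}.$$

For $x\in\mathbb C$, define five maps on a one-qubit matrix $\omega$:

$$T_{c,q}(\omega)=x\,|c+q\rangle\langle c+q|\,\omega\,|c-q\rangle\langle c-q|,\qquad (c,q)=(\pm1,0),(0,\pm1),$$

$$T_{0,0}(\omega)=(1-x)\operatorname{diag}(\omega).$$

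Here $|\pm1\rangle$ are the eigenvectors of $\hat Z$. The *diluted layer* is

$$\mathcal L_x=\sum_{c,q}e^{-2i\gamma\,q\cdot(Wc+h)}\bigotimes_jT_{c_j,q_j}.\tag{2}$$

For $x\in[0,1]$, each qubit takes part in the layer with probability $x$. Otherwise it is dephased and left out. At $x=1$ we recover the true layer.

Let $P_x(z)$ be the diagonal of the final matrix when every cost layer is replaced by (2). It is a polynomial in $x$, and so are

$$F_S(x)=\sum_zP_x(z)\prod_{j\in S}z_j,\qquad E(x)=\sum_zP_x(z)C(z).$$

Our targets are $F_S(1)$ and $E(1)$.

---

**Algorithm 1: Dilution and extrapolation**

**Input:** $W,h,\vec\gamma,\vec\beta$; a function $O(z)$, equal to $C(z)$ or $\prod_{j\in S}z_j$; integers $K,N\ge1$.

**Run**$(x)$, for $0\le x\le1/2$:

1. Set each one-qubit state $\omega_j$ to $|+\rangle\langle+|$.
2. For $t=1,\dots,p$:
   - For each $j$ independently, with probability $x$ measure $\hat Z_j$ and record the outcome $c_j$. Otherwise record $c_j=0$ and multiply the off-diagonal entries of $\omega_j$ by $x/(1-x)$.
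   - Apply $e^{-i\gamma_t(Wc+h)_j\hat Z_j}$ and then $e^{-i\beta_t\hat X_j}$ to each qubit.
3. Measure all qubits and return $z$.

**Main loop:** For $k=0,\dots,K$, let $\bar O_k$ be the average of $O(z)$ over $N$ independent runs at $x_k=k/(2K)$.

**Output:** $\sum_ka_k\bar O_k$, where $a_k=\prod_{0\le l\le K,\ l\ne k}\frac{2K-l}{k-l}$.

---

Since $x/(1-x)\in[0,1]$, each step is a valid one-qubit operation. The state is always a product, so a run takes time $O(p(n+m))$.

The unnormalized map for the record $c_j=\pm1$ is $T_{\pm1,0}$. For $c_j=0$ it is $T_{0,0}+T_{0,1}+T_{0,-1}$. The subsequent $\hat Z$ rotation multiplies $T_{c_j,q_j}$ by $e^{-2i\gamma_tq_j(Wc+h)_j}$. Summing over records gives (2), so **Run**$(x)$ samples exactly from $P_x$. In particular, $\sum_zP_x(z)=1$ on $[0,1/2]$, and hence for all complex $x$.

**Lemma 1 (extrapolation).** Let $R=8\cdot64^{2/\eta}$. Suppose that the mean of $O$ under $P_x$ is $F(x)=\sum_lF_lx^l$ with $|F_l|\le BR^{-l}$, and that its variance is at most $v$ for $x\in[0,1/2]$. For $0<\delta\le B$, Algorithm 1 with suitable $K,N$ estimates $F(1)$ to error $\delta$, with probability at least $2/3$, using $O\big((1+v/\delta^2)(2B/\delta)^\eta\big)$ runs.

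*Proof.* The $a_k$ are the Lagrange weights for evaluation at $1$, so they are exact on polynomials of degree at most $K$. Also $|a_k|\le\binom{2K}{K}\binom Kk$, which gives $\sum_k|a_k|\le8^K$. The bias is therefore at most

$$(1+8^K)\sum_{l>K}BR^{-l}\le B(8/R)^K.$$

This is at most $\delta/2$ for $K=\lceil\frac\eta2\log_{64}(2B/\delta)\rceil$. The variance of the output is at most $64^Kv/N$. Take $N=1+\lceil12\cdot64^Kv/\delta^2\rceil$ and apply Chebyshev's inequality. The number of runs is $(K+1)N=O(64^{2K}(1+v/\delta^2))$. ∎

## IV. Analytical results

It remains to bound the mean values on a large complex disc, independently of the graph.

**Proposition 1.** For each $R\ge1$ there is $M=M(p,\Gamma,R)\ge1$ such that, under (1), for all complex $|x|\le R$,

$$|F_S(x)|\le(5M)^{|S|},\qquad |E(x)|\le nM^2.$$

For $x\in[0,1]$, the variance of $C$ under $P_x$ is at most $nM^4$.

We first bound a general complex spin system whose single-site moments are small. We then use causality to bring QAOA into that form, whatever the value of $\Gamma$.

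### A. Spin systems with small moments

Give each site $j$ a spin $\sigma_j\in\mathbb R^d$ with a finitely supported complex weight $\mu_j$. Assume that $\sum_\sigma\mu_j(\sigma)=1$ and $\mu_j(-\sigma)=\mu_j(\sigma)$. For a multi-index $\alpha\in\mathbb N^d$, put $\langle\sigma^\alpha\rangle_j=\sum_\sigma\mu_j(\sigma)\sigma^\alpha$.

For a complex symmetric $nd\times nd$ matrix $A$ and $f\in\mathbb C^{nd}$, define

$$\Phi(\sigma)=e^{\frac12\sigma^TA\sigma+f\cdot\sigma},\qquad 
\mathcal Z_k(A,f)=\sum_{\sigma_1,\dots,\sigma_k}\prod_{j\le k}\mu_j(\sigma_j)\,\Phi(\sigma_1,\dots,\sigma_k,0,\dots,0).$$

Thus $\mathcal Z_0=1$, and $\mathcal Z_n$ is the full partition function.

**Lemma 2.** Let $L\ge1$, $r\in[2,\infty]$ and $\tau^2=6d(d+1)L^2$. Suppose that $\|A\|_r\le L$, $\|f\|_r\le L$, and

$$\sum_{\alpha\ne0}\frac{|\langle\sigma^\alpha\rangle_j|\,\tau^{|\alpha|}}{\prod_a\lceil\alpha_a/2\rceil!}\le\frac19\qquad\text{for every }j.\tag{3}$$

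Then no $\mathcal Z_k$ vanishes, and $|\mathcal Z_k/\mathcal Z_{k-1}-1|\le1/3$. Moreover, for every $u\in\mathbb C^{nd}$,

$$|\mathcal Z_n(A,f+u)|\le|\mathcal Z_n(A,f)|\,e^{\|u\|_1+\frac12\|u\|_2^2}.\tag{4}$$

The proof represents each spin as a mixture of Gaussians, in the spirit of the random-walk representation [17]. It then integrates out one site at a time, as is common in zero-freeness arguments [18]. A different Gaussian resummation, for Ising models with diffuse couplings, appears in Ref. [19].

*Proof.* Since $A$ is symmetric, it has the same norm on $\ell_r$ and on the dual space. The Riesz–Thorin theorem then gives $\|A\|_2\le L$.

*Step 1: Gaussian representation.* Attach variables $y_j=(y_{j,ab})_{a\le b}$ to site $j$. They range over the open polydisc $D$ of radius $\rho=2/\tau^2$. Let $D'$ be the closed polydisc of radius $\rho/2$.

Let $Y$ be the symmetric block-diagonal matrix whose $j$th block has diagonal entries $2y_{j,aa}$ and off-diagonal entries $y_{j,ab}$. Its absolute row and column sums are at most

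$$\nu=(d+1)\rho=\frac1{3dL^2}.$$

Hence $YA$ and $AY$ have norm at most $1/3$ on both $\ell_2$ and $\ell_r$. We can therefore define, holomorphically on $D^n$,

$$G=(1-YA)^{-1}Y,\qquad H(y)=-\tfrac12\operatorname{Tr}\log(1-YA)+\tfrac12f^TGf.$$

On both spaces, $\|G\|\le3\nu/2\le1/L$.

For small real positive definite $Y$, the function $e^H$ is the mean of $\Phi$ under the centered Gaussian with covariance $Y$. Comparing Taylor coefficients gives the power series identity

$$e^{H(y)}=\exp\Big(\sum_j\sum_{a\le b}y_{j,ab}\,\partial_{j,a}\partial_{j,b}\Big)\Phi\,\Big|_{\sigma=0}.\tag{5}$$

For each $\alpha$ of even degree, split the monomial $\sigma^\alpha$ into pairs. Pair equal indices as far as possible, and pair the remaining indices in increasing order. Let $k_\alpha=(k_{ab})_{a\le b}$ count the pairs of each type. Then $|k_\alpha|=|\alpha|/2$ and $k_\alpha!=\prod_a\lfloor\alpha_a/2\rfloor!$.

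For $g$ holomorphic on $D$, set

$$\ell_j(g)=\sum_{|\alpha|\text{ even}}\langle\sigma^\alpha\rangle_j\,\frac{k_\alpha!}{\alpha!}\,[y_j^{k_\alpha}]g,$$

where the bracket extracts a Taylor coefficient. We have $k_\alpha!/\alpha!\le1/\prod_a\lceil\alpha_a/2\rceil!$. Cauchy's estimates and (3) thus give

$$|\ell_j(g)-g(0)|\le\tfrac19\sup_{D'}|g|.\tag{6}$$

The series converges locally uniformly in any other variables, so $\ell_j$ commutes with derivatives in them.

Put $Q_k(y_{k+1},\dots,y_n)=\ell_1\cdots\ell_k\,e^H$. By (5), applying $\ell_j$ replaces the exponential operator at site $j$ by $\sum_\alpha\langle\sigma^\alpha\rangle_j\partial_j^\alpha/\alpha!$; the moments of odd degree vanish by symmetry. Taylor's formula for the entire function $\Phi$ now gives

$$Q_k(0)=\mathcal Z_k(A,f).\tag{7}$$

This identity holds for every $f$.

*Step 2: each site has bounded influence.* Fix $j$ and $v\in D$. Let $\Delta$ be the matrix $Y$ obtained by setting $y_j=v$ and all other variables to zero. Differentiation gives

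$$v\cdot\nabla_jH=\tfrac12\operatorname{Tr}\big[A(1-YA)^{-1}\Delta\big]+\tfrac12\psi^T\Delta\psi,\qquad\psi=(1-AY)^{-1}f.$$

The matrix $\Delta$ has rank at most $d$ and spectral norm at most $\nu$. Its entries have total modulus at most $d\nu$. Also $\|\psi\|_\infty\le\|\psi\|_r\le3L/2$. Throughout $D^n$, therefore,

$$|v\cdot\nabla_jH|\le\tfrac12d\nu\cdot\tfrac{3L}2+\tfrac12d\nu\Big(\tfrac{3L}2\Big)^2\le\tfrac14+\tfrac38<1.\tag{8}$$

*Step 3: integrating out one site is a contraction.* Let $\varphi$ be holomorphic on $D$, with $\varphi(0)=0$ and $|\varphi|\le1$ on $D'$. We claim that, for bounded holomorphic $g$,

$$|\ell_j(e^\varphi)-1|\le\tfrac13,\qquad|\ell_j(ge^\varphi)|\le|\ell_j(e^\varphi)|\sup_D|g|.\tag{9}$$

The first bound follows from (6), since $e/9<1/3$.

For the second, assume $\sup_D|g|\le1$. For $y\in D'$, apply the Schwarz–Pick lemma to $\zeta\mapsto g(2\zeta y)$ at $\zeta=1/2$. It gives

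$$|g(y)-g(0)|\le1-|g(0)|^2\le2(1-|g(0)|).$$

Now apply (6) to $(g-g(0))e^\varphi$, which vanishes at the origin:

$$\left|\frac{\ell_j(ge^\varphi)}{\ell_j(e^\varphi)}-g(0)\right|\le\frac{1/3}{2/3}\cdot2(1-|g(0)|)=1-|g(0)|.$$

The ratio thus has modulus at most one. There is no loss in the constant, so the step can be repeated $n$ times.

*Step 4: induction.* We show that $Q_k$ has no zeros on $D^{n-k}$, and that

$$|\ell_1\cdots\ell_k(ge^H)|\le|Q_k|\,\sup_{D^n}|g|\tag{10}$$

pointwise, for every bounded holomorphic $g$. Both statements are clear for $k=0$.

Assume them for $k$, and fix $y_{k+2},\dots,y_n$. Define $\varphi(v)=\log[Q_k(v,\cdot)/Q_k(0,\cdot)]$ with $\varphi(0)=0$. For $v\in D'$ and $0\le s\le1$,

$$\frac{d}{ds}\varphi(sv)=\frac{\ell_1\cdots\ell_k\big[(v\cdot\nabla_{k+1}H)e^H\big]}{Q_k}\bigg|_{y_{k+1}=sv}.$$

By (8) and (10), this has modulus at most one. Hence $|\varphi|\le1$ on $D'$.

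The first part of (9) shows that $Q_{k+1}=Q_k(0,\cdot)\,\ell_{k+1}(e^\varphi)$ is nonzero. Together with (7), it also bounds $\mathcal Z_{k+1}/\mathcal Z_k$ as claimed. The second part of (9), applied to the function $\ell_1\cdots\ell_k(ge^H)/Q_k$ of $y_{k+1}$, proves (10) for $k+1$.

Finally, replacing $f$ by $f+u$ multiplies $e^H$ by $g=\exp(u^TGf+\frac12u^TGu)$. Since $\|Gf\|_\infty\le\|Gf\|_r\le1$ and $\|G\|_2\le1$, equations (7) and (10) give (4). ∎

### B. Causality makes the moments small

Suppose that each of the $d$ coordinates of a spin lies in $[-1,1]$, carries a time in $\{1,\dots,p+1\}$, and is labelled either a *record* or a *kick*. Call a weight $\mu$ *admissible with bound $V$* if it has three properties.

1. $\sum\mu=1$ and $\sum|\mu|\le V$.
2. $\mu(-\sigma)=\mu(\sigma)$.
3. The moment of a monomial vanishes whenever the monomial contains a kick at its latest time.

**Lemma 3.** Let $\tau\ge1$. Define $M_0=1$ and

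$$M_t=18(p+1)\,d\tau V\,\big(2e^{\tau^2M_{t-1}^2}\big)^d,\qquad1\le t\le p+1.\tag{11}$$

Divide the records at time $t$ by $M_t$, and multiply the kicks at time $t$ by $M_t$. In these variables, every admissible weight obeys (3).

*Proof.* The $M_t$ increase, and each original moment has modulus at most $V$. Group the monomials by their latest time $t$.

By property 3, a contributing monomial contains only records at time $t$, and it contains at least one. Summing over their exponents gives a factor of at most

$$(1-\tau/M_t)^{-d}-1\le2d\tau/M_t.$$

Each earlier coordinate has been multiplied by at most $M_{t-1}$. Summing over its exponent gives at most

$$\sum_{b\ge0}\frac{(\tau M_{t-1})^b}{\lceil b/2\rceil!}\le2e^{\tau^2M_{t-1}^2}.$$

By (11), each of the $p+1$ groups contributes at most $1/(9(p+1))$. ∎

### C. Proofs of the main results

*Proof of Proposition 1.* The history of one qubit is $\sigma=(c^1,q^1,\dots,c^p,q^p,z)$, so $d=2p+1$. We call $c^t$ a record and $q^t$ a kick at time $t$. The outcome $z$ is a record at time $p+1$.

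With $\mathcal B_t(\omega)=e^{-i\beta_t\hat X}\omega e^{i\beta_t\hat X}$, put

$$\mu_x(\sigma)=\langle z|\,\mathcal B_pT_{c^p,q^p}\cdots\mathcal B_1T_{c^1,q^1}(|+\rangle\langle+|)\,|z\rangle .$$

Expanding each layer (2) gives, for any function $O$,

$$\sum_zP_x(z)O(z)=\sum_{\sigma_1,\dots,\sigma_n}\prod_j\mu_x(\sigma_j)\;e^{-2i\sum_t\gamma_t\,q^t\cdot(Wc^t+h)}\,O(z).\tag{12}$$

For $|x|\le R$, the weight $\mu_x$ is admissible with $V=(6R)^p$:

1. The map $\sum_{c,q}T_{c,q}=x\,\mathrm{id}+(1-x)\operatorname{diag}$ preserves the trace, so $\sum\mu_x=1$. The norms of the five maps, induced by the trace norm, sum to at most $4|x|+|1-x|\le6R$.
2. Conjugation by $\hat X$ fixes the initial state and commutes with the mixers. It sends $\sigma$ to $-\sigma$.
3. Summing over all variables later than $t$ takes the trace of the output of $T_{c^t,q^t}$. This trace is zero when $q^t\ne0$.

Set $L=\max(1,2\Gamma)$, take $\tau$ from Lemma 2, and rescale as in Lemma 3. Write $M=M_{p+1}$. The key point is that **the rescaling leaves every coupling $q^t\cdot Wc^t$ unchanged**.

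With $O=e^{\theta C}$, the right side of (12) is $\mathcal Z_n(A,f)$, where:

- $A$ has the block $-2i\gamma_tW$ between the kicks and the records at time $t\le p$, and the block $\theta M^2W$ on the final records.
- $f$ equals $-2i\gamma_th/M_t$ on the kicks at time $t$, and $\theta Mh$ on the final records.

Each block row and block column of $A$ contains at most one nonzero block. For $|\theta|\le M^{-2}$ we therefore have

$$\|A\|_r\le L,\qquad\|f\|_r\le L\sum_{t=1}^{p+1}M_t^{-1}\le L.$$

Lemma 2 applies.

First take $\theta=0$, so that $\mathcal Z_n(A,f)=\sum_zP_x(z)=1$. Let $u$ be supported on the final records of $S$, with $|u_j|\le1$. By (4),

$$\Big|\sum_zP_x(z)\,e^{u\cdot z/M}\Big|\le e^{3|S|/2}\le5^{|S|}.$$

The coefficient of $\prod_{j\in S}u_j$ in this sum is $F_S(x)/M^{|S|}$. Cauchy's estimate gives the bound on $F_S$.

Next let $\theta$ vary. Each $\mathcal Z_k$ is entire in $\theta$. By Lemma 2, the sum of principal logarithms

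$$\Psi(\theta)=\sum_{k=1}^n\operatorname{Log}(\mathcal Z_k/\mathcal Z_{k-1})$$

is holomorphic for $|\theta|<M^{-2}$, with $|\Psi|\le n\log(3/2)\le n/2$. It satisfies $e^\Psi=\sum_zP_x(z)e^{\theta C(z)}$. Hence $\Psi'(0)=E(x)$, and for $x\in[0,1]$ the variance is $\Psi''(0)$. Cauchy's estimates give the remaining two bounds. ∎

*Proof of Theorem 1.* Apply Proposition 1 with the radius $R$ of Lemma 1. Cauchy's estimates in $x$ supply the coefficient bounds that the lemma requires. For (a), take $B=(5M)^{|S|}$ and $v=1$. For (b), take $B=nM^2$ and $v=nM^4$. ∎

*Proof of Theorem 2.* Absorb a real field $b$ into the one-qubit weight:

$$\mu_{x,b}(\sigma)=\mu_x(\sigma)\,e^{-2ib\sum_t\gamma_tq^t}.$$

The extra phase has modulus one and affects only traceless terms, so properties 1 and 3 still hold. Property 2 becomes $\mu_{x,b}(-\sigma)=\mu_{x,-b}(\sigma)$. It follows that the two-copy weight

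$$\tfrac12\sum_{s_j=\pm1}\mu_{x,s_jh_j}(\sigma)\,\mu_{\bar x,s_jh_j}(\sigma')$$

is admissible, with $d=4p+2$ and $V=(6R)^{2p}$.

The polynomial $F_S$ has real coefficients, so $|F_S(x)|^2=F_S(x)F_S(\bar x)$. Its average over uniform signs $s$ is a correlator of $2|S|$ final records in the two-copy system. That system has coupling $A\oplus A$ with $\theta=0$, no linear term, and partition function one. The correlator argument above, with $r=2$, gives

$$\mathbb E_s|F_S(x)|^2\le(5M')^{2k}\qquad(|x|\le R,\ |S|\le k)$$

for a constant $M'=M'(p,\Gamma,R)$.

Write $F_S=\sum_lF_{S,l}x^l$. Parseval's identity on $|x|=R$ yields

$$\mathbb E_s\sum_l|F_{S,l}|^2R^{2l}\le(5M')^{2k}.$$

Apply Markov's inequality and a union bound over at most $(n+1)^k$ sets $S$. Outside a fraction $n^{-a}$ of the signs, all coefficients obey

$$|F_{S,l}|\le BR^{-l},\qquad B=(5M')^k(n+1)^{(k+a)/2}.$$

Lemma 1, with $\eta/(1+k+a)$ in place of $\eta$ and the corresponding $R$, completes the proof. ∎

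### D. Examples

*S-K model.* Take $w_{ij}=\pm1/\sqrt n$ with independent uniform signs, and bounded angles. This is the scaling in which QAOA attains an extensive energy [8]. With probability tending to one, $\|W\|_2\le3$, and this condition can be checked on the given instance. Theorem 1 then gives the energy per qubit to any constant error in time $O(n^2)$, which is linear in the input size. It gives $E_p$ itself to any inverse-polynomial error in polynomial time. The method of Ref. [3] takes exponential time here.

*S-K model in a field.* The substitution $\sigma_j\mapsto s_j\sigma_j$ in (12) moves the signs of the fields onto the couplings, $w_{ij}\mapsto s_is_jw_{ij}$. This preserves the S-K distribution. Theorem 2 therefore applies, with high probability over the couplings, to any prescribed field, including a uniform one.

*Deterministic complete graphs.* A Paley conference matrix has zero diagonal and all other entries $\pm1$. After division by $\sqrt{n-1}$, it has spectral norm one. Theorem 1 applies even though there is no disorder to average over.

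*Max-cut and graph coloring.* With bounded degree, bounded weights and a fixed number of colors, (1) holds with $r=\infty$. It also holds for graphs of unbounded degree whose absolute row sums and fields are bounded.

## V. Discussion and conclusion

Averaging $N$ shots from a quantum processor gives an energy error $O(J\sqrt{n/N})$, by the variance bound in Proposition 1. Theorem 1(b) reaches that error with $O(N(nN)^\eta)$ classical runs, for any fixed $\eta>0$. Each run costs as much as reading the instance $O(p)$ times. Under (1), a quantum processor therefore has no superpolynomial advantage in estimating mean values at fixed depth. This answers the question of Ref. [7] for this class of instances.

The result has limits. The constant in (11) is a tower of exponentials whose height grows with $p$, so the theorem is asymptotic and makes no claim about practical speed. The estimates have additive error, whereas graph decomposition is exact on sparse graphs. Unsigned Max-cut at large degree $D$ with $\gamma\sim D^{-1/2}$ violates (1), because the adjacency matrix has an eigenvalue of order $D$. Under a spectral bound alone, we do not treat the exceptional field patterns of Theorem 2. Nor do we sample from the QAOA output distribution.

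In summary, at fixed depth the mean value problem for zero-field QAOA is classically easy whenever the phase angles times the spectral norm stay bounded, however dense the graph is. Reducing the dependence on depth and allowing worst-case extensive fields are the natural next problems.

## References

[1] E. Farhi, J. Goldstone, and S. Gutmann, arXiv:1411.4028.

[2] S. Bravyi, D. Gosset, and R. Movassagh, Nat. Phys. **17**, 337 (2021).

[3] W.-F. Zhuang et al., *Efficient Classical Computation of Quantum Mean Values for Shallow QAOA Circuits*, arXiv:2112.11151.

[4] A. Ozaeta, W. van Dam, and P. L. McMahon, Quantum Sci. Technol. **7**, 045036 (2022).

[5] S. Bravyi, D. Gosset, D. Grier, and L. Schaeffer, arXiv:2102.06963.

[6] J. Wang, S. Chen, X. Sun, and J. Zhang, arXiv:2511.20212.

[7] S. Hadfield, arXiv:2608.11385.

[8] E. Farhi, J. Goldstone, S. Gutmann, and L. Zhou, Quantum **6**, 759 (2022).

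[9] *Finite-size corrections to the quantum approximate optimization algorithm on arbitrary order spin glasses*, arXiv:2612.19258.

[10] M. Lutz, R. Trivedi, and J. I. Cirac, arXiv:2609.40162.

[11] D. S. Wild and Á. M. Alhambra, PRX Quantum **4**, 020340 (2023).

[12] J. Huang, C. Wang, and Y. Wu, arXiv:2612.26973.

[13] A. W. Harrow and M. A. Nielsen, Phys. Rev. A **68**, 012308 (2003).

[14] D. Kafri, J. M. Taylor, and G. J. Milburn, New J. Phys. **16**, 065020 (2014).

[15] K. Temme, S. Bravyi, and J. M. Gambetta, Phys. Rev. Lett. **119**, 180509 (2017); Y. Li and S. C. Benjamin, Phys. Rev. X **7**, 021050 (2017).

[16] A. P. Thompson, A. Soeteman, C. Cade, and I. Niesen, arXiv:2501.13237.

[17] D. Brydges, J. Fröhlich, and T. Spencer, Commun. Math. Phys. **83**, 123 (1982).

[18] A. Barvinok, *Combinatorics and Complexity of Partition Functions* (Springer, 2016).

[19] Z. Yi, arXiv:2609.04079.
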